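\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Chow}{\mathrm{CH}}
\newcommand{\QMod}{\mathsf{QMod}}
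\newcommand{\Heis}{\mathsf{Heis}}
\DeclareMathOperator{\taut}{taut}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ob}{Ob}

\begin{document}

\title[Genus 2 invariants of $\CA_h$ via Humbert surfaces]
{Genus 2 Gromov--Witten invariants of the universal\\ abelian variety via Humbert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck showed that the tautological projection of the genus $2$ Gromov--Witten series of the universal abelian variety is the Shimura lift of a product of two Eisenstein series. We give a short proof, valid for all quotient invariants and all dimensions $h\geq 2$. Stable maps are sorted by the pullback of the polarization to the Jacobian of the domain. One Eisenstein series then records the Humbert surfaces in $\CA_2$. The other one, together with the divisor sum in the lift, comes from an elementary count of embeddings of symplectic lattices.
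\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\pi:\CX\to\CA_h$ be the universal principally polarized abelian variety of dimension $h\geq2$. Counting curves in the fibers of $\pi$ produces cycle classes on $\CA_h$. Oberdieck \cite{O} conjectured that their generating series are quasimodular and obey a holomorphic anomaly equation. His main theorem confirms this in genus $2$, after tautological projection, by a closed formula.

The proof in \cite{O} sorts stable maps $f:C\to X$ by the abelian subvariety of $X$ which they generate. This subvariety can have any polarization type. One therefore needs the reduced Gromov--Witten invariants of abelian surfaces in imprimitive classes, a Hodge integral for elliptic curves, the projections of Noether--Lefschetz cycles of all types, and an Eisenstein series for each moduli space of $(1,\delta)$-polarized surfaces. The resulting sum is recognized as a Shimura lift through an identity of Oberdieck and Williams \cite[Appendix B]{O}.

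Here we sort stable maps by the pullback of the polarization of $X$ to the Jacobian of $C$. Since the Jacobian is principally polarized, only the classical Humbert surfaces appear, and the answer comes out directly as a Fourier coefficient of the lift. None of the ingredients just listed is used.

\subsection{Quotient invariants}
We use the definitions of \cite{O}. Chow groups have rational coefficients. A curve class $\beta$ on $(X,\theta)\in\CA_h$ corresponds, under the isomorphism $H_2(X)\cong H^2(X)$ given by $\theta$, to a class $v_\beta$. Its characteristic polynomial is
\[
\chi_\beta(t)=\int_X\frac{(t\theta-v_\beta)^h}{h!}=t^h-e_1t^{h-1}+\dots+(-1)^he_h .
\]
Let $\Mbar_{2,n}(\pi,\chi)$ be the space of genus $2$ stable maps to fibers of $\pi$ with characteristic polynomial $\chi$, and let
\[ \rho: Z_\chi=\Mbar_2(\pi,\chi)/\CX\to\CA_h \]
be the quotient by translations. With $\sigma$ the class of the zero section and $p:\Mbar_{2,1}(\pi,\chi)\to Z_\chi$ the projection, one sets
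\begin{equation}\label{eq:def}
[Z_\chi]^{\vir}=\tfrac12\,p_*\big(\psi_1\ev_1^*(\sigma)\cap[\Mbar_{2,1}(\pi,\chi)]^{\vir}\big),
\qquad N_\chi=\rho_*[Z_\chi]^{\vir}\in\Chow^{2h-3}(\CA_h).
\end{equation}
For $P\in\BC[e_1,\dots,e_h]$ the series of quotient invariants is
\[ F_2(P)=\sum_\chi P(e_1,\dots,e_h)\,N_\chi\,q^{e_1}. \]
We write $\lambda_i$ for the Chern classes of the Hodge bundle of $\CA_h$, and $\taut$ for the projection of \cite{CMOP} onto the subring which they generate.

\subsection{The genus $2$ formula}
For even $k\geq 2$ put $\sigma_{k-1}(n)=\sum_{\ell|n}\ell^{k-1}$ for $n\geq1$ and $\sigma_{k-1}(0)=-B_k/2k$. The two Eisenstein series are
\[
G_k=\sum_{n\geq0}\sigma_{k-1}(n)q^n,\qquad
E_{5/2}=\sum_{n\geq0}c(n)q^{n/4}=1-10q^{1/4}-70q-48q^{5/4}-\dots,
\]
where $c(n)=120H(2,n)$ is given by Cohen's function \cite{Cohen}, and $c(n)=0$ for $n<0$. The series $E_{5/2}$ is modular of weight $5/2$ for the Weil representation of $A_1$. Its two components consist of the terms with $n\equiv0$ and $n\equiv1$ modulo $4$, so nothing is lost by adding them. In this notation the Shimura lift is
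\[
\Lift_k\Big(\sum_{n\geq0}\alpha(n)q^{n/4}\Big)=\sigma_{k-1}(0)\alpha(0)+\sum_{d\geq1}q^d\sum_{\ell|d}\ell^{k-1}\alpha(d^2/\ell^2).
\]
Let $D=q\frac{d}{dq}$ and $\QMod=\BC[G_2,G_4,G_6]$. The following two statements together are \cite[Theorem 1.8]{O}.

\begin{thm}\label{thm:formula}
Let $h\geq2$. The series $F_2(P)$ vanishes for $P$ in the ideal $(e_3,\dots,e_h)$, and for all $a,b\geq0$
\[
\taut F_2(e_1^ae_2^b)=-\frac1{360}\,\frac{(h-1)h}{|B_{2h-2}||B_{2h}|}\,
D^a\Lift_{2(h+b)}\big(D^b(G_{2h-2})\,E_{5/2}\big)\,\lambda_{h-1}\lambda_{h-2}.
\]
\end{thm}

\begin{thm}\label{thm:hae}
The series $\taut F_2(e_1^ae_2^b)$ is quasimodular of weight $4h+2a+4b$. For $h\geq3$ and every $P$ we have
\[ \frac{d}{dG_2}\taut F_2(P)=\taut F_2(\CL_{2,h}P), \]
where, with $\partial_i=\frac{d}{de_i}$, $e_0=1$ and $e_k=0$ for $k>h$,
\[
\CL_{2,h}=-2\sum_{i,j=1}^h\sum_{k=0}^{\min(i,j)-1}(i+j-1-2k)\,e_ke_{i+j-1-k}\,\partial_i\partial_j
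-4\sum_{i=1}^h(3-i)(h-i+1)\,e_{i-1}\partial_i .
\]
In particular $\taut F_2(1)$ is modular for $h\geq3$.
\end{thm}

For $h=3$ the anomaly equation in \cite{O} has the further term $2F_1(e_2P)$. It is zero, since classes of genus $1$ curves have $e_2=0$.

\begin{rmk}
By \eqref{eq:def} the descendent series $\CC_2(\tau_1(\sigma))$ equals $2F_2(1)$. The case $a=b=0$ therefore gives \cite[Theorem 1.5]{O}, up to a misprint: the constant $1/360$ stated there belongs to $F_2(1)$, and for $\CC_2(\tau_1(\sigma))$ it should be $1/180$. This is visible in the constant term $\lambda_{h-1}\lambda_{h-2}/2880$. General descendents are reduced to quotient invariants in \cite{O} by separate arguments, which we do not revisit.
\end{rmk}

The proof has three steps. We show that $Z_\chi$ is smooth and locally the product of a Humbert surface and a Siegel space (Section~\ref{sec:vir}). We compute the volume of its fibers over the Humbert surface (Section~\ref{sec:mass}). Then we integrate (Section~\ref{sec:proof}). The results which we quote are stated in Section~\ref{sec:prelim}, apart from the classical Shimura lift in Section~\ref{sec:lift}.

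\subsection{Earlier work}
Genus $2$ curves on a fixed abelian surface were counted through isogenies from their Jacobians by Debarre \cite{Debarre} and G\"ottsche \cite{Goettsche}, and in imprimitive classes by Bryan, Oberdieck, Pandharipande and Yin \cite{BOPY}. Their count is the case $h=2$ of Proposition~\ref{prop:mass}(ii). In general that proposition evaluates a Siegel mass for alternating forms. The corresponding local densities were studied by Hironaka and Sato \cite{HS}; we give a direct argument.

The comparison of tautological projections by volumes of arithmetic quotients is due to Iribar L\'opez \cite{IL}, and Proposition~\ref{prop:mass}(i) amounts to his genus $1$ formula. Greer and Lian \cite{GL} identified stable maps to a varying elliptic curve with homomorphisms of abelian varieties. Period equations like \eqref{eq:period} are used for homomorphisms from elliptic curves in \cite{GLS}, and in the recent proofs of genus $1$ modularity in cohomology \cite{GGI,Yao}. Spaces of homomorphisms over $\CA_g\times\CA_h$ are also proposed for study in the introduction of \cite{O}.

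\section{Preliminaries on the moduli of abelian varieties}\label{sec:prelim}

\subsection{Periods}
For a symplectic lattice or rational symplectic space $W$, let $\BH(W)$ be the Siegel space of positive Lagrangians $F\subset W_\BC$. Its tangent bundle is $\Sym^2F^\vee$. A polarized abelian variety $X$ with first homology $W$ corresponds to
\[ F_X=H^1(X,\CO)^\vee=\ker(W_\BC\to\Lie X), \]
and the polarization identifies $F_X$ with the Hodge bundle $\BE_X$. Fix unimodular symplectic lattices $(\Lambda,\theta_\Lambda)$ of rank $4$ and $(H,\theta)$ of rank $2h$. All quotients are taken as stacks, so that $\CA_2=\Sp(\Lambda)\backslash\BH(\Lambda)$ and $\CA_h=\Sp(H)\backslash\BH(H)$.

The Torelli map identifies $\Mbar_2$ with Igusa's compactification of $\CA_2$, and the curves of compact type with $\CA_2$ \cite{Namikawa}. If $C$ has exactly one non-separating node, the periods $\tau_{11},\tau_{12},e^{2\pi i\tau_{22}}$ are coordinates on its Kuranishi space $\Def(C)$. We write $\mu_1,\mu_2$ for the Chern classes of the Hodge bundle $\BE_C$ of $\Mbar_2$.

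\subsection{Tautological projection}\label{subsec:taut}
Let $\Abar_n$ be a toroidal compactification of $\CA_n$, with $\Abar_0$ a point, and put
\[ \kappa_n=\frac{|B_{2n}|}{4n}=(-1)^n\sigma_{2n-1}(0). \]
By van der Geer \cite{vdG99}, see also \cite[Section 1]{CMOP}, the $\lambda$-classes on $\Abar_n$ generate the ring $R_n=\BQ[\lambda_1,\dots,\lambda_n]/(c(\BE)c(\BE^\vee)-1)$. Its top degree is spanned by $\lambda_1\cdots\lambda_n$, which has integral $\kappa_1\cdots\kappa_n$. For example $\int_{\Mbar_2}\mu_1\mu_2=1/5760$. We have $\lambda_n^2=0$ and $R_n/(\lambda_n)=R_{n-1}$. Hence for every polynomial $Q$ in the $\lambda$-classes
\begin{equation}\label{eq:descend}
\int_{\Abar_n}\lambda_nQ=\kappa_n\int_{\Abar_{n-1}}Q,
\end{equation}
because both sides are functionals on the top degree of $R_{n-1}$ and they agree on $\lambda_1\cdots\lambda_{n-1}$.

The class $\lambda_h$ vanishes on the boundary of $\Abar_h$ \cite[Theorem 3]{CMOP}. So for $\alpha\in\Chow^*(\CA_h)$ the number $\langle\alpha,Q\rangle=\int_{\Abar_h}\overline\alpha\,\lambda_hQ$ does not depend on the extension $\overline\alpha$. By definition $\taut\alpha$ is the unique tautological class on $\CA_h$ having the same pairings as $\alpha$.

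We compute these pairings with differential forms. Suppose that finitely many semi-abelian schemes on a smooth projective variety are polarized abelian schemes away from a normal crossings divisor. Then every Chern number of their Hodge bundles is the integral, over the complement of the divisor, of the same polynomial in the Chern forms of the Hodge metrics. See \cite[Theorems 1.4 and 3.1]{Mumford} for locally symmetric varieties and \cite[Theorem 5.20]{Kollar} in general. The Chern forms depend only on the rational variation of Hodge structure, are multiplicative in direct sums, and are $\Sp(W_\BR)$-invariant on $\BH(W)$. We use the same symbols for classes and forms.

\subsection{Humbert surfaces}\label{subsec:humbert}
An integral alternating form $L$ on $\Lambda$ has \emph{type} $(d,s)$ if
\[ \Pf(t\theta_\Lambda-L)=t^2-dt+s. \]
In terms of the intersection form on $\wedge^2\Lambda^\vee$ this says $L\cdot\theta_\Lambda=d$ and $L^2=2s$. Let $\Gamma_L\subset\Sp(\Lambda)$ be the stabilizer of $L$, and let
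\[ \Dom_L=\{F\in\BH(\Lambda): L|_F=0\} \]
be the locus where $L$ is a Hodge class. The space $\BH(\Lambda)$ is open in a smooth quadric threefold, and $\Dom_L$ is cut out by the linear form $L-\frac d2\theta_\Lambda$, of square $(4s-d^2)/2$. So for $d^2>4s$ the equation defines a smooth divisor. For $d^2\leq4s$ the Hodge index theorem shows that $\Dom_L$ is empty, unless $L=\frac d2\theta_\Lambda$, in which case it is all of $\BH(\Lambda)$. Put
\[
v(L)=\int_{\Gamma_L\backslash\Dom_L}\mu_2\quad\text{if }L\notin\BZ\theta_\Lambda,
\qquad
v(L)=-\int_{\CA_2}\mu_1\mu_2\quad\text{if }L\in\BZ\theta_\Lambda .
\]
Note that $v(\ell L)=v(L)$ for $\ell\geq1$.

For $d^2>4s$, a theorem of van der Geer \cite[Theorem 8.1]{vdG82} states that the pushforwards of the stacks $\Gamma_L\backslash\Dom_L$ to $\CA_2$, summed over the $\Sp(\Lambda)$-orbits of forms of type $(d,s)$, have class $-c(d^2-4s)\mu_1$. For instance, type $(1,0)$ gives $[\CA_1\times\CA_1]=10\mu_1$. Pairing with $\mu_2$ we get
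\begin{equation}\label{eq:humbert}
\sum_{\substack{L\text{ of type }(d,s)\\ \text{modulo }\Sp(\Lambda)}}v(L)=-\frac{c(d^2-4s)}{5760}.
\end{equation}
By the definition of $v$ this holds for $d^2=4s$ as well.

\section{The virtual class}\label{sec:vir}

\subsection{The form attached to a stable map}
Let $f:C\to X$ be an unmarked stable map of genus $2$. As $X$ contains no rational curves, $C$ is a stable curve. Identify $H_1(X,\BZ)$ with $H$, and let $\Lambda\to H_1(C,\BZ)$ be the specialization from a nearby smooth curve. It is surjective, and it is bijective if $C$ has compact type. Set
\[ \varphi=f_*:H_1(C,\BZ)\to H,\qquad L=\varphi^*\theta. \]
We regard $\varphi$ and $L$ also as defined on $\Lambda$, and write $\varphi^\dagger:H\to\Lambda$ for the adjoint. The class $\beta=f_*[C]\in\wedge^2H$ is the image of the bivector dual to $\theta_\Lambda$. Hence $\chi_\beta^2$ is the characteristic polynomial of $\varphi\varphi^\dagger$, while $\Pf(t\theta_\Lambda-L)^2$ is that of $\varphi^\dagger\varphi$. Therefore
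\[ \chi_\beta=t^{h-2}(t^2-dt+s),\qquad\text{where }(d,s)\text{ is the type of }L. \]
This proves the vanishing in Theorem~\ref{thm:formula}. From now on we fix such a polynomial $\chi$ and write $Z=Z_\chi$ and $N_{d,s}=N_\chi$.

Let $A\subset X$ be the smallest abelian subvariety with a translate containing $f(C)$. Put $Y=X/A$ and $r=\dim A$. There is an orthogonal decomposition
\[ H_\BQ=U\oplus W,\qquad U=\varphi(\Lambda_\BQ)=H_1(A,\BQ),\quad W\cong H_1(Y,\BQ). \]
The endomorphism $\varphi\varphi^\dagger$ is positive definite on $U$ and zero on $W$. So we may assume $d\geq 0$ and $0\leq4s\leq d^2$, and $r$ is the number of non-zero roots of $\chi$.

\subsection{Local structure}
Over $\Def(C)$, the map from $H^1(C,\BZ)\otimes\CO$ to the bundle with fibers $H^1(C_t,\CO)$ is surjective. Its dual embeds the Hodge bundle $\BE_C$ as a subbundle $F_C\subset H_1(C,\BZ)\otimes\CO$. Let $\Dom\subset\Def(C)$ be the zero scheme of the section $L|_{F_C}$ of $\det\BE_C^\vee$.

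\begin{lemma}\label{lemma:local}
In the chart $\Def(C)\times\BH(H)$ of $\Mbar_2\times\CA_h$, the germ of $Z$ at $f$ is the germ of $\Dom\times\BH(W)$, embedded by $F_X=\varphi(F_C)\oplus F_W$. If $d^2=4s$, then $\Dom=\Def(C)$. Otherwise $\Dom$ is a smooth divisor in which the curves of compact type are dense.
\end{lemma}

\begin{proof}
Let $T$ be an analytic germ, possibly non-reduced, mapping to the chart and centered at $(C,X)$. On the curve $C_T$ consider the exponential sequence
\[ 0\to H\to\CO_{C_T}\otimes\Lie X_T\to\underline{\mathrm{Map}}_T(C_T,X_T)\to0 . \]
Its long exact sequence identifies maps $C_T\to X_T$ modulo translation with the elements of $H^1(C,\BZ)\otimes H$ which vanish in $H^1(C_T,\CO)\otimes\Lie X_T$. The germ of $Z$ at $f$ is thus the closed subspace of the chart defined by
\begin{equation}\label{eq:period}
\varphi(F_C)\subset F_X .
\end{equation}

Since $F_X$ is isotropic, \eqref{eq:period} implies $L|_{F_C}=0$. Conversely, assume $L|_{F_C}=0$ over $T$. Then $\varphi(F_C)\subset U\otimes\CO_T$ is isotropic. At the center of $T$ the image of $F_C$ is $F_A$, of dimension $r$. So $\varphi(F_C)$ contains a subbundle of rank $r$; this subbundle is Lagrangian, hence equal to $\varphi(F_C)$. A Lagrangian $F_X$ containing it lies in $\varphi(F_C)^\perp=\varphi(F_C)\oplus(W\otimes\CO_T)$. So the solutions of \eqref{eq:period} are the sums $\varphi(F_C)\oplus F_W$ with $F_W$ Lagrangian. This proves the first claim.

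The claims on $\Dom$ are trivial if $d=0$, and were shown in Section~\ref{subsec:humbert} if $C$ has compact type. In the remaining case $C$ has one non-separating node and $r=1$. Then $H^1(C,\BZ)$ has a basis mapping to $(1,0)$, $(\tau_{11},\tau_{12})$, $(0,1)$ in $H^1(C_t,\CO)=\BC^2$. The first two vectors have cup product $\pm1$, and the third spans the radical. The form $L$ lies in $\wedge^2H^1(C,\BZ)$ and has degree $d$ on $C$. The equation of $\Dom$ is therefore
\[ \pm d\,\tau_{12}+m\,\tau_{11}+n=0\qquad\text{for some }m,n\in\BZ. \]
As $d>0$, this divisor is smooth and transverse to the boundary $e^{2\pi i\tau_{22}}=0$.
\end{proof}

\subsection{The obstruction bundle}
By the lemma $Z$ is smooth, and $A$ and $Y$ form abelian schemes over it. We have $\BE_X=\BE_A\oplus\BE_Y$, and $K=\BE_C/f^*\BE_A$ is a vector bundle of rank $2-r$.

\begin{prop}\label{prop:vir}
We have $[Z]^{\vir}=\varepsilon\cap[Z]$, where
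\[
\varepsilon=\begin{cases}
c_{2h}(\BE_C\otimes\BE_X)&\text{if }r=0,\\
(-1)^{h-1}c_{h-1}(K\otimes\BE_Y)&\text{if }r=1,\\
1&\text{if }r=2\text{ and }d^2>4s,\\
-\mu_1&\text{if }r=2\text{ and }d^2=4s.
\end{cases}
\]
\end{prop}

\begin{proof}
The space $\Mbar_2(\pi,\chi)$ is an $\CX$-torsor over $Z$. It is therefore smooth, with tangent bundle $T_Z+\BE_X^\vee$ in $K$-theory, and its virtual class is the Euler class of the obstruction bundle \cite[Proposition 5.6]{BF}. Its virtual tangent bundle is
\[ T_{\Mbar_2}+T_{\CA_h}+R\Gamma(C,f^*T_X)=T_{\Mbar_2}+\Sym^2\BE_X^\vee+\BE_X^\vee-\BE_C^\vee\otimes\BE_X^\vee. \]
So the obstruction bundle has class
\[ \Ob=T_Z-T_{\Mbar_2}-\Sym^2\BE_X^\vee+\BE_C^\vee\otimes\BE_X^\vee, \]
which is pulled back from $Z$. The class $\psi_1\ev_1^*(\sigma)$ has degree $2$ on the fibers $C\times X$ of $p$. By \eqref{eq:def}, $\varepsilon$ is the top Chern class of $\Ob$.

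If $r=0$, then $Z=\Mbar_2\times\CA_h$ and we are done. Let $r>0$. For $d^2>4s$, Lemma~\ref{lemma:local} gives an exact sequence
\[ 0\to\Sym^2\BE_Y^\vee\to T_Z\to T_{\Mbar_2}\to\det\BE_C^\vee\to0. \]
The last map is the derivative of the section $L|_{F_C}$, that is, contraction of Kodaira--Spencer classes with $L$. In particular the sequence is global and algebraic. Hence
\[ \Ob^\vee=\BE_C\otimes\BE_X-\Sym^2\BE_X+\Sym^2\BE_Y-\det\BE_C. \]
Substitute $\BE_X=\BE_A+\BE_Y$, $\BE_C=\BE_A+K$ and $\det\BE_C=\wedge^2\BE_A+K\otimes\BE_A$. Everything cancels except $K\otimes\BE_Y$. For $d^2=4s$ we have $K=0$ and the term $-\det\BE_C$ is absent, so $\Ob^\vee=\det\BE_C$.
\end{proof}

\section{A mass formula}\label{sec:mass}
Let $L\neq0$ be an integral alternating form on a lattice of rank at most $4$. Let $\Phi_h(L)$ be the set of homomorphisms $\varphi$ from this lattice to $H$ such that $\varphi^*\theta=L$ and $\ker\varphi$ is the radical of $L$. For such a $\varphi$ let $W_\varphi\subset H_\BQ$ be the orthogonal complement of the image. The stabilizer $\Stab(\varphi)\subset\Sp(H)$ is an arithmetic subgroup of $\Sp(W_\varphi)$. Let $\vol(\varphi)$ be its covolume, for the Haar measure on $\Sp_{2n}(\BR)$ which gives $\Sp_{2n}(\BZ)$ covolume $1$. The \emph{mass} of an invariant subset of $\Phi_h(L)$ is the sum of $\vol(\varphi)$ over its $\Sp(H)$-orbits. Let $m_h(L)$ be the mass of $\Phi_h(L)$.

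We write $\ell|L$ if $L/\ell$ is integral.

\begin{prop}\label{prop:mass}
\begin{enumerate}
\item[(i)] If $L$ has rank $2$ and $h\geq1$, then $m_h(L)=\sum_{\ell|L}\ell^{2h-1}$.
\item[(ii)] If $L$ has rank $4$ and $h\geq2$, then $m_h(L)=\sum_{\ell|L}\ell^{2h-1}\sigma_{2h-3}\big(|\Pf L|/\ell^2\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\langle\,,\rangle$ for $\theta$ and put $L$ in elementary divisor form. In case (i), $\varphi$ is a pair $x_1,y_1\in H$ with $\langle x_1,y_1\rangle=n_1$. In case (ii) there is a second pair $x_2,y_2$, orthogonal to the first, with $\langle x_2,y_2\rangle=n_2$. Here $n_1|n_2$ and $n_1n_2=|\Pf L|$. In both cases $\ell|L$ means $\ell|n_1$.

Split off a hyperbolic plane, $H=(\BZ e\oplus\BZ e^*)\perp H'$ with $\langle e,e^*\rangle=1$. The group $\Sp(H)$ is transitive on primitive vectors. The stabilizer of $e$ is $\Heis\rtimes\Sp(H')$, where the Heisenberg group $\Heis$ consists of the maps
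\[ e\mapsto e,\qquad w\mapsto w+\langle u,w\rangle e\quad(w\in H'),\qquad e^*\mapsto e^*+u+ne, \]
for $u\in H'$ and $n\in\BZ$. So we can arrange
\[ x_1=\frac{n_1}{b}\,e,\qquad y_1=be^*+w+ze\qquad(w\in H',\ z\in\BZ) \]
for a unique positive divisor $b$ of $n_1$, and it remains to divide by $\Heis\rtimes\Sp(H')$. Fix $b$. The group $\Heis$ acts freely on the vectors $y_1$. We obtain each orbit once by letting $w$ run through representatives of $H'/bH'$ and taking $0\leq z<b$.

The projection $e^\perp\to e^\perp/\BZ e=H'$ identifies the rational orthogonal complement of $x_1,y_1$ with $H'_\BQ$. Since $\Heis$ acts freely, it also identifies $\Stab(\varphi)$ with the stabilizer in $\Sp(H')$ of the $\Heis$-orbit of $\varphi$. Now recall that if an arithmetic group $G$ acts on a finite set $S$, the covolumes of the stabilizers of orbit representatives add up to $|S|$ times the covolume of $G$.

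(i) Take $G=\Sp(H')$, and let $S$ be the set of the $b^{2h-1}$ Heisenberg orbits. Summing over $b$ gives $m_h(L)=\sigma_{2h-1}(n_1)$.

(ii) Let $x,y\in H'$ be the projections of $x_2,y_2$, so that $\langle x,y\rangle=n_2$. Take $G=\Stab(x,y)\subset\Sp(H')$, and let $S$ be the set of Heisenberg orbits lying over $(x,y)$. The vectors $x,y$ lift to vectors of $e^\perp$ orthogonal to $y_1$ if and only if $b$ divides $\langle x,w\rangle$ and $\langle y,w\rangle$, and the lifts are then unique. Hence
\begin{align*}
|S|&=b\cdot\#\{w\in H'/bH':\langle x,w\rangle\equiv\langle y,w\rangle\equiv0\bmod b\}\\
&=b^{2h-3}\cdot\#\{(i,j)\in(\BZ/b)^2: ix+jy\in bH'\}.
\end{align*}
The second equality holds because a map $(\BZ/b)^{2h-2}\to(\BZ/b)^2$ and its transpose have images of equal size.

We multiply by $\vol(x,y)$ and sum over the orbits of pairs $(x,y)$, for one $(i,j)$ at a time. Let $k$ be the order of $(i,j)$. The group $\SL_2(\BZ)$ acts on pairs $(x,y)$ and preserves their stabilizers, so we may assume $(i,j)=(b/k,0)$. The condition then reads $x\in kH'$. By (i), applied to $(x/k,y)$ in $H'$, these pairs have mass $\sigma_{2h-3}(n_2/k)$. Let $J(k)$ be the number of elements of order $k$ in $(\BQ/\BZ)^2$. We obtain
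\[
m_h(L)=\sum_{k|b|n_1}b^{2h-3}J(k)\,\sigma_{2h-3}\Big(\frac{n_2}k\Big)
=\sum_{k|n_1}J(k)\,k^{2h-3}\sigma_{2h-3}\Big(\frac{n_1}k\Big)\sigma_{2h-3}\Big(\frac{n_2}k\Big).
\]
By the Hecke relation $\sigma_\nu(m)\sigma_\nu(n)=\sum_{j|(m,n)}j^\nu\sigma_\nu(mn/j^2)$, with $\ell=jk$, this equals
\[ \sum_{\ell|n_1}\ell^{2h-3}\sigma_{2h-3}\Big(\frac{n_1n_2}{\ell^2}\Big)\sum_{k|\ell}J(k). \]
Finally $\sum_{k|\ell}J(k)=\ell^2$.
\end{proof}

\section{Genus $2$ invariants of $\CA_h$}\label{sec:proof}

\subsection{Formula}
The constant in Theorem~\ref{thm:formula} is
\[ C_h=-\frac1{360}\,\frac{(h-1)h}{|B_{2h-2}||B_{2h}|}=-\frac1{5760\,\kappa_h\kappa_{h-1}}. \]

\begin{prop}\label{prop:coeff}
We have $N_{0,0}=C_h\,\sigma_{2h-1}(0)\sigma_{2h-3}(0)\,\lambda_{h-1}\lambda_{h-2}$. For $d>0$ and $0\leq4s\leq d^2$,
\[
\taut N_{d,s}=C_h\sum_{\ell|d,\ \ell^2|s}\ell^{2h-1}\,\sigma_{2h-3}\Big(\frac s{\ell^2}\Big)\,c\Big(\frac{d^2-4s}{\ell^2}\Big)\,\lambda_{h-1}\lambda_{h-2}.
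\]
\end{prop}

\begin{proof}
Let $d=0$. Since $\lambda_h=0$ on $\CA_h$, the part of $c_{2h}(\BE_C\otimes\BE_X)$ of degree $3$ on $\Mbar_2$ is $\mu_1\mu_2\lambda_{h-1}\lambda_{h-2}$. So $N_{0,0}=\lambda_{h-1}\lambda_{h-2}/5760$. This is the claim, as $\sigma_{2h-1}(0)\sigma_{2h-3}(0)=-\kappa_h\kappa_{h-1}$.

Let $d>0$. Fix a polynomial $Q$ in the $\lambda$-classes of the complementary degree $\binom h2-(2h-3)=\binom{h-2}2$, and put $I=\int_{\Abar_{h-2}}\lambda_{h-2}Q$. By \eqref{eq:descend},
\begin{equation}\label{eq:I}
\int_{\Abar_{h-1}}\lambda_{h-1}\lambda_{h-2}Q=\kappa_{h-1}I,\qquad
\langle\lambda_{h-1}\lambda_{h-2},Q\rangle=\kappa_h\kappa_{h-1}I .
\end{equation}

\medskip\noindent\textbf{Step 1: Passage to forms.}
The class $\varepsilon$ of Proposition~\ref{prop:vir} is a polynomial in the Chern classes of $\BE_C,\BE_A,\BE_Y$. Choose an alteration of $Z$ with a smooth projective compactification which maps to $\Mbar_2$ and $\Abar_h$, has normal crossings boundary, and over which $A$ and $Y$ extend to semi-abelian schemes. The pushforward of $\varepsilon$ from there, divided by the degree of the alteration, extends $N_{d,s}$ to $\Abar_h$. The compact type locus $Z^{\ct}$ is dense in $Z$ by Lemma~\ref{lemma:local}. So Section~\ref{subsec:taut} gives
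\[ \langle N_{d,s},Q\rangle=\int_{Z^{\ct}}\varepsilon\,\lambda_h\,Q(\BE_X). \]

\medskip\noindent\textbf{Step 2: Fibration over the Humbert surfaces.}
By Lemma~\ref{lemma:local}, a point of $Z^{\ct}$ with marked homology is given by a form $L$ of type $(d,s)$, a map $\varphi\in\Phi_h(L)$, and points $F_C\in\Dom_L$ and $F_W\in\BH(W_\varphi)$. All such data occur. Indeed, the roots of $t^2-dt+s$ are non-negative, so $L$ is positive semidefinite at each point of $\Dom_L$, and $\varphi(F_C)\oplus F_W$ is a positive Lagrangian. Dividing by $\Sp(\Lambda)\times\Sp(H)$ we find
\[
Z^{\ct}=\bigsqcup_L\Gamma_L\backslash(\Dom_L\times S_L),\qquad
S_L=\bigsqcup_{\varphi\in\Sp(H)\backslash\Phi_h(L)}\Stab(\varphi)\backslash\BH(W_\varphi),
\]
where $L$ runs over the forms of type $(d,s)$ modulo $\Sp(\Lambda)$. The piece indexed by $L$ fibers over $\Gamma_L\backslash\Dom_L$ with fiber $S_L$. The Chern forms of $\BE_C$, $\BE_A$ and $K$ come from the base. Those of $\BE_Y$ are the invariant forms on $\BH(W_\varphi)$. So by the definition of the mass, for every polynomial $Q'$ in Chern forms,
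\begin{equation}\label{eq:fiber}
\int_{S_L}Q'(\BE_Y)=m_h(L)\int_{\Abar_{h-r}}Q'.
\end{equation}

\medskip\noindent\textbf{Step 3: The contribution of $L$.}
We use $\lambda_h=c_r(\BE_A)c_{h-r}(\BE_Y)$.

If $r=2$, then $\varepsilon\lambda_h=\varepsilon\mu_2\cdot c_{h-2}(\BE_Y)$. The form $\varepsilon\mu_2$ has top degree on the base and integral $v(L)$, whether or not $d^2=4s$. We may therefore replace $Q(\BE_X)$ by $Q(\BE_Y)$. By \eqref{eq:fiber} the contribution is $v(L)\,m_h(L)\,I$.

If $r=1$, the base is a surface, so
\[ \varepsilon\lambda_h=(-1)^{h-1}c_1(\BE_A)\,c_{h-1}(\BE_Y)\big(c_{h-1}(\BE_Y)+c_1(K)c_{h-2}(\BE_Y)\big). \]
The first summand contributes nothing by \eqref{eq:fiber}, since $\lambda_{h-1}^2=0$ on $\Abar_{h-1}$. The second contains the top form $c_1(\BE_A)c_1(K)=\mu_2$ of the base. By \eqref{eq:fiber} and \eqref{eq:I} the contribution is
\[ (-1)^{h-1}\kappa_{h-1}\,v(L)\,m_h(L)\,I=\sigma_{2h-3}(0)\,v(L)\,m_h(L)\,I. \]

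By Proposition~\ref{prop:mass}, in both cases $L$ contributes
\[ v(L)\sum_{\ell|L}\ell^{2h-1}\sigma_{2h-3}(s/\ell^2)\cdot I. \]

\medskip\noindent\textbf{Step 4: Summation.}
The forms of type $(d,s)$ divisible by $\ell$ are the forms $\ell L'$ with $L'$ of type $(d/\ell,s/\ell^2)$, and $v(\ell L')=v(L')$. Hence \eqref{eq:humbert} gives
\[
\langle N_{d,s},Q\rangle=-\frac I{5760}\sum_{\ell|d,\ \ell^2|s}\ell^{2h-1}\,\sigma_{2h-3}\Big(\frac s{\ell^2}\Big)\,c\Big(\frac{d^2-4s}{\ell^2}\Big).
\]
Comparison with \eqref{eq:I} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
We have $F_2(e_1^ae_2^b)=D^a\sum_{d,s}s^bN_{d,s}q^d$, so we may take $a=0$. Put $s=\ell^2j$ in Proposition~\ref{prop:coeff}. For $d>0$ the coefficient of $q^d$ in $\taut F_2(e_2^b)$ becomes $C_h\lambda_{h-1}\lambda_{h-2}$ times
\[ \sum_{\ell|d}\ell^{2h+2b-1}\sum_{j\geq0}j^b\,\sigma_{2h-3}(j)\,c\Big(\frac{d^2}{\ell^2}-4j\Big), \]
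where $0^0=1$. The inner sum is the coefficient of $q^{d^2/4\ell^2}$ in $D^b(G_{2h-2})E_{5/2}$. So the whole expression is the coefficient of $q^d$ in the lift. The constant terms agree by the formula for $N_{0,0}$. \qed

\section{Modular forms and the holomorphic anomaly equation}\label{sec:lift}

\subsection{The Shimura lift}
For even $k\geq2$, the map $\Lift_k$ sends holomorphic modular forms of weight $k+\frac12$ for the Weil representation of $A_1$ to modular forms of weight $2k$ for $\SL_2(\BZ)$. This is \cite[Theorem 1]{Kohnen}, since the substitution $q\mapsto q^4$ identifies the former with Kohnen's plus space.

Quasimodular forms are polynomials in $G_2$ with modular coefficients. Write $\partial=\frac d{dG_2}$. The commutator $[\partial,D]$ acts by $-2w$ in weight $w$, so for $f$ quasimodular of weight $w$
\begin{equation}\label{eq:comm}
\partial D^jf=D^j\partial f-2j(w+j-1)D^{j-1}f .
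\end{equation}
The next lemma is a special case of results of Oberdieck and Williams \cite{OW}. We include a proof.

\begin{lemma}\label{lemma:lift}
Let $k\geq4$ be even, and let $F$ be quasimodular of weight $k+\frac12$ and of degree at most $k/2-1$ in $G_2$. Then $\Lift_kF\in\QMod_{2k}$ and $\partial\Lift_kF=D\Lift_{k-2}(\partial F)$.
\end{lemma}

\begin{proof}
If $f$ is modular of positive weight, then $\partial^jD^jf$ is a non-zero multiple of $f$ by \eqref{eq:comm}. By induction on the degree in $G_2$, the form $F$ is thus a sum of forms $D^jf$ with $f$ modular of weight $k-2j+\frac12$ and $k-2j\geq2$. The definition of the lift gives
\[ \Lift_k(D^jf)=4^{-j}D^{2j}\Lift_{k-2j}(f), \]
which lies in $\QMod_{2k}$. For $F=D^jf$, both sides of the asserted identity equal
\[ -4^{1-j}j(2k-2j-1)\,D^{2j-1}\Lift_{k-2j}(f) \]
by \eqref{eq:comm}, where this is read as zero for $j=0$.
\end{proof}

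\subsection{Proof of Theorem~\ref{thm:hae}}
Put $T_{a,b}=\taut F_2(e_1^ae_2^b)$. The form $D^b(G_{2h-2})E_{5/2}$ has weight $2(h+b)+\frac12$ and degree at most $b+1\leq h+b-1$ in $G_2$. By Theorem~\ref{thm:formula} and Lemma~\ref{lemma:lift}, the series $T_{a,b}$ is quasimodular of weight $4h+2a+4b$.

Let $h\geq3$, so that $G_{2h-2}$ is modular. Then \eqref{eq:comm} and Lemma~\ref{lemma:lift} give
\begin{equation}\label{eq:hae}
\partial T_{a,b}=-2a(4h+4b+a-1)\,T_{a-1,b}-2b(2h+b-3)\,T_{a+1,b-1}.
\end{equation}
On the other hand, each term of $\CL_{2,h}$ which involves some $\partial_i$ with $i\geq3$ has its coefficient in $(e_3,\dots,e_h)$. So $\CL_{2,h}$ preserves this ideal, on which $F_2$ vanishes. On the quotient $\BC[e_1,e_2]$ it acts by
\[ -2e_1\partial_1^2-8e_2\partial_1\partial_2-2e_1e_2\partial_2^2-8h\,\partial_1-4(h-1)e_1\partial_2 . \]
This operator sends $e_1^ae_2^b$ to
\[ -2a(4h+4b+a-1)\,e_1^{a-1}e_2^b-2b(2h+b-3)\,e_1^{a+1}e_2^{b-1}, \]
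in agreement with \eqref{eq:hae}. \qed

\end{document}
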